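\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 2.6}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Rotation numbers of polynomial fixed points]
{Continuity of rotation numbers of polynomial fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that in every degree the rotation number of
the external rays landing at a non-attracting fixed point extends
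uniquely to a continuous function of the polynomial. This answers a
question from the 1989 Stony Brook problem list. The proof rests on an
inequality of Yoccoz type which holds whether or not the Julia set is
connected.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d\ge 2$, and let $\F_d$ be the space of all polynomials
$$P(z)=z^d+a_{d-1}z^{d-1}+\dots+a_2z^2+\la z,\qquad |\la|\ge 1.$$
There are two ways to measure how much $P$ turns about its fixed point
$0$. The analytic one is the argument of the multiplier $\la$. The
combinatorial one is available when an external ray lands at $0$. In
that case the map $t\mapsto dt$ preserves the cyclic order of the angles
of all such rays, and so has a \emph{rotation number} $\rho(P)\in\R/\Z$
on this set of angles.

The relation between the two is best understood when the Julia set is
connected and $|\la|>1$. By results of Douady, Yoccoz, Eremenko and Levin
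(see \cite{el89,mil06}) a periodic ray then lands at $0$, so that
$\rho(P)=p/q$ is rational. The Pommerenke--Levin--Yoccoz inequality
\cite{hub93,pet93} says that for a suitable branch of the logarithm
$$|\log\la-2\pi i p/q|^2\le \frac{2\log d}{q}\,\log|\la| .$$
In particular the two measurements nearly agree if $|\la|$ is close
to $1$.

If the Julia set is disconnected, rays can break at preimages of
escaping critical points. Levin and Przytycki \cite{lp96} proved that
some rays, possibly broken, still land at every repelling fixed point.
Their angles may now form a Cantor set with an irrational rotation
number. Levin \cite{lev96} has a version of the above inequality for
this setting. Its bound depends on the opening of a sector about a
periodic ray which is free of break points, and this opening can be
arbitrarily small when two critical orbits flank the ray. At the
other extreme, if $|\la|=1$ then no ray need land at $0$. That rays do
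land at quadratic Cremer points was shown only recently \cite{cre26}.

The problem list of the 1989 Stony Brook conference asks whether $\rho$
extends uniquely to a continuous map on all of $\F_d$, with value
$\theta$ when $\la=e^{2\pi i\theta}$ \cite[\S 2, Question 12]{bie90}.
See also the work of Goldberg and Milnor \cite{gm93}, where the quadratic
family is described. We know of no earlier answer for $d\ge 3$. The
purpose of this paper is to give a positive answer in all degrees.
Denote by $M(P)\ge 0$ the largest escape rate of a critical point
of $P$; it depends continuously on $P$.

\begin{mainthm} The rotation number has a unique continuous extension
$\rho:\F_d\to\R/\Z$. There is a constant $C_d$, depending only on $d$,
such that for every $P\in\F_d$
$$\dist\Bigl(\rho(P),\,\frac{\arg\la}{2\pi}\Bigr)\le
C_d\,(1+M(P))\sqrt{\log|\la|}.$$
In particular, $\rho(P)=\theta$ if $\la=e^{2\pi i\theta}$.
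\end{mainthm}

The square root cannot be improved. Indeed, let $P(z)=z^2+\la z$ with
$\la=1+y^2+iy$ and $y>0$ small. The other fixed point of $P$ has
multiplier $2-\la$ and is attracting. Hence the ray of angle zero lands
at $0$ and $\rho(P)=0$, while $\arg\la\sim y$ and $\log|\la|\sim 3y^2/2$.

The method resembles the work of Blokh and Oversteegen on Cremer Julia
sets \cite{bo08}. They find short crosscuts at all points far down an
external ray by fitting a round ball next to the ray, inside a region
too small to hold a large ball. They then combine this with the cyclic
order of a rotational set of angles. We take two similar steps with
arcs which run along a ray instead of across it. Our ball is small because
it cannot contain two points of one orbit, and the shortness of the arcs
ties the cyclic order of the rays to $\arg\la$.

\section{Main Theorem}

Let $G=G_P$ be the Green function of $P$. It is subharmonic in $z$,
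continuous in $(P,z)$, and satisfies $G\circ P=dG$. The number $M=M(P)$
is the maximum of $G$ over the critical points. For $\re w>M$ let
$\Psi(w)$ be the point with B\"ottcher coordinate $e^w$. Thus
$P(\Psi(w))=\Psi(dw)$, $G(\Psi(w))=\re w$, and $\Psi(w)e^{-w}\to 1$ as
$\re w\to\infty$.

By a \emph{ray} of angle $t\in\R/\Z$ we mean a continuous curve
$\ga:(0,\infty)\to\C$ such that
$$P^n(\ga(s))=\Psi\bigl(d^n(s+2\pi it)\bigr)
\quad\text{whenever } n\ge 0 \text{ and } d^ns>M.$$
Then $G(\ga(s))=s$. A ray is \emph{smooth} if it contains no critical
point of any iterate of $P$. Smooth rays are the usual external rays,
and the others are all the possible continuations of broken external
rays. A ray \emph{lands} at $0$ if $\ga(s)\to 0$ as $s\to 0$.

The formula $(P\ga)(s)=P(\ga(s/d))$ defines a ray $P\ga$ of angle $dt$.
Paths can be lifted under polynomials, so every angle has a ray. For the
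same reason, if $P(z)$ lies on a ray $\ga$, then $z$ lies on a ray $\ga'$
with $P\ga'=\ga$. Hence every escaping point lies on a ray.

We will use the following \emph{compactness of rays}. If $P_k\to P$ and
$\ga_k$ is a ray of $P_k$, then along a subsequence the angles converge
and $\ga_k$ converges locally uniformly to a ray of $P$. Indeed, on a
compact interval the curves $P_k^n\circ\ga_k$ are equicontinuous for a
fixed large $n$. If a monic polynomial of degree $D$ maps a connected set
onto a set of diameter $\delta$, then the former set has diameter at most
$2D\delta^{1/D}$. So the $\ga_k$ are equicontinuous too.

We begin with a geometric lemma which is insensitive to whether the ray
breaks. The distortion estimate for maps of bounded degree used in its
proof is standard (compare \cite{cjy94}).

\begin{lemma}\label{ball} There is a constant $C=C(d)$ with the following
property. Let $\ga$ be a ray of $P$ and let $0<s\le 1$. Then
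$\ga([s,ds])$ can be divided into at most $N=d^2(M+4)+1$ arcs so that
each arc $I$ lies in a simply connected domain $U\subset\{G>0\}$ for
which
\begin{enumerate}
\item $\sup_U G<2\inf_U G$;
\item if $\zeta:U\to\C$ is univalent and $z\in I$, then $\zeta(U)$
contains the open round ball of radius $\diam\zeta(I)/C$ centered at
$\zeta(z)$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $t$ be the angle of $\ga$. Choose $n$ so that $S=d^ns$
lies in $[M+4,d(M+4))$. Then $P^n$ maps $\ga([s,ds])$ onto the
$\Psi$-image of the horizontal segment $[S,dS]+2\pi i d^nt$. Divide this
segment into at most $N$ segments of length at most $1$, and divide
$\ga([s,ds])$ accordingly.

Let $I$ be one of the arcs, let $w_0$ be the midpoint of its segment,
and let $B$ be the open ball of radius $1$ about $w_0$. The map $\Psi$ is
defined and univalent on $B$. Let $U$ be the component of
$P^{-n}(\Psi(B))$ containing $I$. It is simply connected by the maximum
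principle. Since $\re w_0\ge 4$, any two values of $G$ on $U$ have ratio
at most $5/3$. This proves (1).

By (1) the domains $U,P(U),\dots,P^{n-1}(U)$ are pairwise disjoint.
If $P^j(U)$ contains $c_j$ critical points counted with multiplicity,
then $P$ has degree $1+c_j\le 2^{c_j}$ on it. Therefore the proper map
$P^n:U\to\Psi(B)$ has degree at most $2^{d-1}$.

Pull back to $U$ the metric which equals $|dw|/|w-w_0|$ on
$\{1/2<|w-w_0|<1\}$ and vanishes elsewhere. Every path from $I$ to
$\partial U$ has length at least $\log 2$, and the area of $U$ is at
most $2^d\pi\log 2$. So the annulus $U\setminus I$ has modulus at least
$\log 2/(2^d\pi)$. It follows that the hyperbolic diameter of $I$ in
$U$ is bounded in terms of $d$ alone. Now (2) follows from the Koebe
distortion and one-quarter theorems.
\end{proof}

Take $\zeta(z)=z$. The balls given by the lemma lie in the set
$\{0<G<2ds\}$, whose area tends to $0$ with $s$. Hence for each fixed $P$
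\begin{equation}\label{short}
\sup_\ga\,\diam\ga([s,ds])\to 0\qquad\text{as } s\to 0.
\end{equation}

Next we define the rotation number in a way which allows for broken
rays. A \emph{lift} of a ray $\ga$ is a continuous curve $\Ga$ with
$e^{\Ga}=\ga$. The real number
$$t(\Ga)=\lim_{s\to\infty}\im\Ga(s)/2\pi$$
is congruent to the angle of $\ga$ modulo $1$. For a fixed $s$ the
difference $\Ga(s)-2\pi i\,t(\Ga)$ depends only on $(P,\ga)$, and does
so continuously. By compactness of rays,
\begin{equation}\label{bdd}
\sup_\Ga|\Ga(s)-2\pi i\,t(\Ga)|<\infty
\qquad\text{for fixed } P \text{ and } s.
\end{equation}

Fix a value $L$ of $\log\la$. Near $0$ write $P(z)=\la z e^{\eta(z)}$,
where $\eta$ is holomorphic and $\eta(0)=0$. If $\ga$ lands at $0$ and
$\Ga$ is a lift of $\ga$, let $T\Ga$ be the lift of $P\ga$ for which
\begin{equation}\label{defT}
(T\Ga)(ds)=\Ga(s)+L+\eta(\ga(s))\qquad\text{for all small } s.
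\end{equation}
Clearly $T$ commutes with the translation by $2\pi i$.

\begin{lemma}\label{trans} Suppose that some ray of $P\in\F_d$ lands at
$0$. Then there is a real number $\tau=\tau(P,L)$ such that
$$|t(T^n\Ga)-t(\Ga)-n\tau|\le 2$$
for all $n\ge 1$ and all lifts $\Ga$ of rays landing at $0$.
\end{lemma}

\begin{proof} Let $\ga,\ga'$ land at $0$, and set $\ga(0)=\ga'(0)=0$.
Since $G(\ga(s))=s$, these curves can meet only at equal values of the
parameter. We claim that if $\ga(s)=\ga'(s)$, then $\ga=\ga'$ on $[0,s]$.

Otherwise there are $0\le s_1<s_2\le s$ such that $\ga([s_1,s_2])$ and
$\ga'([s_1,s_2])$ form a Jordan curve. By the maximum principle
$G\le s_2$ inside this curve. Near $z=\ga(s_2)$ we have $G=\re h$, where
$h$ is holomorphic and $\im h$ is constant along both rays. In a suitable
local coordinate $u$ we have $h-h(z)=u^k$, and our two arcs leave $z$
along two different radii on which $u^k<0$. Each of the two sectors
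between these radii contains a radius on which $u^k>0$, that is,
$G>s_2$. One of the sectors lies inside the Jordan curve. This
contradiction proves the claim.

Thus two lifts of rays landing at $0$ either are disjoint or have the
same germ at $s=0$. Each lift is a simple curve which runs from
$\re w=-\infty$ to $\re w=+\infty$, and so cuts the plane into an upper
and a lower part. If $\Ga,\Ga'$ are disjoint, then $\Ga$ lies below
$\Ga'$ if and only if $t(\Ga)<t(\Ga')$. Which of them is lower can be
read off in any left half-plane, and hence depends only on their germs.
The map $w\mapsto w+L+\eta(e^w)$ embeds a left half-plane and moves its
points a bounded distance. Therefore $T$ preserves both equality of
germs and the relation of lying below. Also, $\Ga$ lies below $\Ga+2\pi i$.
Whether $\Ga$ and $\Ga'$ are disjoint or not, we conclude that
$$t(\Ga)<t(\Ga')\quad\text{implies}\quad t(T^n\Ga)<t(T^n\Ga')+1.$$

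Put $b_n(\Ga)=t(T^n\Ga)-t(\Ga)$. Given $\Ga$ and $\Ga'$, translate
$\Ga'$ by a multiple of $2\pi i$ so that $t(\Ga)<t(\Ga')\le t(\Ga)+1$.
The implication above gives $b_n(\Ga)<b_n(\Ga')+2$. Hence
$\sup b_n-\inf b_n\le 2$. The sequence $\sup b_n$ is subadditive, and
the sequence $\inf b_n$ is superadditive. So after division by $n$ they
have a common limit $\tau$, and $\inf b_n\le n\tau\le\sup b_n$ for
all $n$.
\end{proof}

Replacing $L$ by $L+2\pi i$ replaces $\tau$ by $\tau+1$. On the lifted
angles of smooth rays, $T$ acts as an order preserving lift of
$t\mapsto dt$. Hence if a smooth ray lands at $0$, then $\tau$ modulo $1$
is the rotation number $\rho(P)$ of Section~\ref{intro}.

The existence of rays landing at a repelling point is known \cite{lp96}.
We need a version which is uniform under perturbation, and obtain it by
a familiar pullback argument (compare \cite{bl14}).

\begin{lemma}\label{trap} Suppose that $0$ is a repelling fixed point of
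$P_0\in\F_d$. Then there are a neighborhood $\mathcal U$ of $P_0$ and
numbers $r,s_0>0$, $0<\kappa<1$ such that the following holds for every
$P\in\mathcal U$. The set $\RR(P)$ of all rays $\ga$ with
$$|(P^j\ga)(s)|\le r\qquad\text{for all } j\ge 0,\ s\le s_0$$
is non-empty. Every $\ga\in\RR(P)$ satisfies $|\ga(s)|\le\kappa^kr$ for
$s\le d^{-k}s_0$, $k\ge 0$, and for its lifts \eqref{defT} holds for all
$s\le s_0$.
\end{lemma}

\begin{proof} Choose $r$, $\kappa$ and $\mathcal U$ so that, on a
neighborhood of the closed ball $B=\{|z|\le r\}$, every $P\in\mathcal U$
is univalent and has an inverse branch $h$ with $|h(z)|\le\kappa|z|$.
Then $\eta$ is defined on $B$. If both $z$ and $P(z)$ lie in $B$, then
$z=h(P(z))$. The last sentence of the lemma follows, for any $s_0$.

By \eqref{short} we can choose $s_0$ so small that for $P=P_0$ we have
$\max_BG>s_0$, and
$$\diam\ga([s_0/d,s_0])<(1-\kappa)r\qquad\text{for every ray }\ga.$$
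By continuity of $G$ and compactness of rays, both properties hold
for all $P\in\mathcal U$ once $\mathcal U$ is small enough.

Fix $P\in\mathcal U$ and a point $z_0\in B$ with $G(z_0)=s_0$. Choose
rays $\ga_k$ through the points $z_k=h^k(z_0)$ so that
$P\ga_{k+1}=\ga_k$. We show by induction that
$\ga_k([d^{-k}s_0,s_0])\subset B$. This is clear for $k=0$. Suppose it
holds for $k$. On $[d^{-k-1}s_0,s_0/d]$ the curves $\ga_{k+1}(s)$ and
$h(\ga_k(ds))$ have the same initial point and the same $P$-image, and
the second one avoids critical points. Hence they coincide, and
$|\ga_{k+1}|\le\kappa r$ on this interval. The remaining arc
$\ga_{k+1}([s_0/d,s_0])$ has diameter less than $(1-\kappa)r$, so it
lies in $B$ as well.

Since $P^j\ga_k=\ga_{k-j}$, any limit of a subsequence of $(\ga_k)$
belongs to $\RR(P)$.
\end{proof}

So $\tau(P,L)$ is defined whenever $|\la|>1$. The next lemma is our
substitute for the Pommerenke--Levin--Yoccoz inequality.

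\begin{lemma}\label{ineq} Let $P\in\F_d$ with $|\la|>1$, and let $C,N$
be as in Lemma~\ref{ball}. Then for all integers $n\ge 1$ and $m$
$$|L-2\pi i\tau|\le CN\,|nL-2\pi im|.$$
\end{lemma}

\begin{proof} Fix $n$, $m$ and $\e>0$, and put $\delta=|nL-2\pi im|$.
Choose a neighborhood $W$ of $0$ such that every $z\in W$ satisfies
$|\eta(z)|<\e$ and
$$P^n(z)=ze^{v}\quad\text{for some } v \text{ with } |v|<\delta+\e .$$
This is possible because $P^n(z)/z\to e^{nL-2\pi im}$ as $z\to0$.

Take $\ga\in\RR(P)$ and a lift $\Ga$ of $\ga$. Set $\ga_j=P^j\ga$ and
$\Ga_j=T^j\Ga$. All $\ga_j$ belong to $\RR(P)$. By Lemma~\ref{trap} we
can fix $s\le\min(1,s_0)$ such that $\ga_j([s,ds])\subset W$ for all $j$.

Divide $\ga_j([s,ds])$ as in Lemma~\ref{ball}. Let $I$ be one of the
arcs, let $U$ be its domain, and let $z\in I$. As $U$ is simply connected
and omits $0$, it carries a branch $\zeta$ of the logarithm. Suppose
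that $\diam\zeta(I)\ge C(\delta+\e)$. Then by Lemma~\ref{ball}(2) the
point $\zeta(z)+v$ lies in $\zeta(U)$, which means that $P^n(z)\in U$.
This contradicts Lemma~\ref{ball}(1), because $G(P^n(z))\ge 2G(z)$.
Hence $\diam\zeta(I)<C(\delta+\e)$. Adding over the arcs, we get
$$|\Ga_j(ds)-\Ga_j(s)|\le CN(\delta+\e)\qquad\text{for all } j\ge0.$$
Together with \eqref{defT} this gives
$$|\Ga_{j+1}(s)-\Ga_j(s)-L|\le CN(\delta+\e)+\e .$$
Sum over $0\le j<k$ and divide by $k$. By \eqref{bdd} and
Lemma~\ref{trans}, $\Ga_k(s)/k\to2\pi i\tau$ as $k\to\infty$. Thus
$|2\pi i\tau-L|\le CN(\delta+\e)+\e$, and we let $\e\to 0$.
\end{proof}

Rays can also land at a neutral fixed point, and we have to check that
their rotation number is the expected one. We use the following
theorem of P\'erez-Marco \cite{pm97}. If $\la=e^{2\pi i\theta}$ with
$\theta\in\R$, then every neighborhood of $0$ contains a non-degenerate
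non-separating continuum $H\ni 0$ such that $P(H)=H$, and $P$ induces
a homeomorphism with rotation number $\theta$ on the circle of prime
ends of the complement of $H$.

\begin{lemma}\label{neutral} If $\la=e^{2\pi i\theta}$ and some ray lands
at $0$, then $\tau\equiv\theta\pmod 1$.
\end{lemma}

\begin{proof} Take $H$ as above, inside an open ball about $0$ on which
$P$ is univalent. Points of $H$ do not escape, so $H$ is disjoint from
all rays. The Riemann map of $\C\setminus H$ onto $\{|z|>1\}$ lifts to a
conformal map $\Phi$ of $\exp^{-1}(\C\setminus H)$ onto the right
half-plane, commuting with the translation by $2\pi i$.

Let $\Ga$ be a lift of a ray landing at $0\in H$. A Riemann map sends a
curve which ends at a boundary point to a curve which ends at a point
of the circle \cite{pom92}. So $\Phi(\Ga(s))$ tends to a point
$2\pi i\,x(\Ga)$ as $s\to 0$. If $t(\Ga)<t(\Ga')$, then the curves
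$\Phi\circ\Ga$ and $\Phi\circ\Ga'$ are disjoint or have the same germ,
and in both cases $x(\Ga)\le x(\Ga')$. As $x(\Ga+2\pi i)=x(\Ga)+1$,
the difference $x(\Ga)-t(\Ga)$ is bounded.

The map $w\mapsto w+L+\eta(e^w)$ induces a lift $g:\R\to\R$ of the
homeomorphism of prime ends, and $x(T\Ga)=g(x(\Ga))$ by \eqref{defT}.
Hence $\tau=\lim g^n(x(\Ga))/n$, which is congruent to $\theta$.
\end{proof}

\begin{theorem}\label{main} The rotation number has a unique continuous
extension $\rho:\F_d\to\R/\Z$. There is a constant $C_d$, depending only
on $d$, such that for every $P\in\F_d$
\begin{equation}\label{holder}
\dist\Bigl(\rho(P),\,\frac{\arg\la}{2\pi}\Bigr)\le
C_d\,(1+M(P))\sqrt{\log|\la|}.
\end{equation}
In particular, $\rho(P)=\theta$ if $\la=e^{2\pi i\theta}$.
\end{theorem}

\begin{proof} Write $L=\ell+2\pi i\theta$ with $\ell=\log|\la|$. Define
$\rho(P)$ as $\tau(P,L)$ modulo $1$ if $\ell>0$, and as $\theta$ modulo
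$1$ if $\ell=0$. By Lemmas~\ref{trans} and~\ref{neutral} this agrees with
the rotation number of the rays whenever some ray lands at $0$.

We first prove \eqref{holder}. It is clear if $\ell=0$, and also if
$\ell>1$ provided that $C_d\ge1$. Let $0<\ell\le 1$. By Dirichlet's
theorem there are integers $m$ and $1\le n\le\ell^{-1/2}$ with
$|n\theta-m|\le\sqrt\ell$. Then $|nL-2\pi im|\le(1+2\pi)\sqrt\ell$, and
Lemma~\ref{ineq} gives
$$2\pi|\theta-\tau|\le|L-2\pi i\tau|\le CN(1+2\pi)\sqrt\ell .$$
Since $N=d^2(M+4)+1$, this proves \eqref{holder}. The function $M$ is
locally bounded, so \eqref{holder} shows that $\rho$ is continuous at
every polynomial with $|\la|=1$.

Now let $P_k\to P_0$, where $0$ is repelling for $P_0$. Choose
logarithms $L_k\to L_0$ of the multipliers, and let $T_k,\tau_k$
correspond to $(P_k,L_k)$. With $r,s_0$ given by Lemma~\ref{trap} for
$P_0$, pick $\ga_k\in\RR(P_k)$ for large $k$. Every subsequence has a
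further subsequence along which $\ga_k$ converges to a ray
$\ga_0\in\RR(P_0)$ and suitable lifts $\Ga_k$ converge to a lift $\Ga_0$
of $\ga_0$. Formula \eqref{defT} holds at $s=s_0$ for all these rays and
their images. Hence for each fixed $n\ge 0$ we have
$T_k^n\Ga_k\to T_0^n\Ga_0$ and $t(T_k^n\Ga_k)\to t(T_0^n\Ga_0)$. By
Lemma~\ref{trans}, $\limsup|\tau_k-\tau_0|\le 4/n$ along this
subsequence, for every $n\ge1$. So $\tau_k\to\tau_0$, and $\rho$ is
continuous at $P_0$.

For uniqueness it is enough to show that the polynomials with a
\emph{smooth} ray landing at $0$ are dense in $\F_d$. Those with
$|\la|>1$ are dense, so let $P$ be one of them. If a ray of angle $t$ is
not smooth, then $2\pi d^nt$ is, for some $n$, the argument of the
B\"ottcher coordinate of a point on an escaping critical orbit. There
are only countably many such $t$.

The wringing construction of Branner and Hubbard \cite{bh88} includes
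$P$ in a continuous family of monic polynomials $Q_u$, $u\in\R$, with
$Q_0=P$. Each $Q_u$ is conjugate to $P$ by a homeomorphism which has the
form $\xi\mapsto\xi|\xi|^{iu}$ in B\"ottcher coordinates. For small $u$ we
may normalize by a translation so that $Q_u\in\F_d$ and $0$ is repelling.
The arguments mentioned above vary linearly in $u$ with non-zero speeds.
So for all but countably many $u$ none of them is a rational multiple of
$2\pi$. After an arbitrarily small perturbation we may therefore assume
that all rays of $P$ with rational angles are smooth.

The angles of the rays in $\RR(P)$ form a non-empty compact set which is
invariant under $t\mapsto dt$. A minimal subset of it is either a
periodic orbit or uncountable. In both cases it contains the angle of a
smooth ray of $\RR(P)$, and this ray lands at $0$.
\end{proof}

The factor $1/q$ of the classical inequality has no counterpart in
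\eqref{holder}. This is unavoidable, because repelling points of
disconnected Julia sets can have irrational rotation numbers. We do not
know whether the factor $1+M(P)$ can be removed.

We finish with an application to parameter space. A non-attracting
periodic point of period $k$ of a monic polynomial $P$ has a rotation
number, obtained by moving the point to the origin and applying
$\rho$ to $P^k$. The \emph{stretching ray} \cite{bh88} through a monic
centered polynomial $P$ is a continuous family $P_u$, $u>0$, of monic
centered polynomials with $P_1=P$. Each $P_u$ is conjugate to $P$ by a
homeomorphism of the form $\xi\mapsto\xi|\xi|^{u-1}$ in B\"ottcher
coordinates. The stretching ray \emph{lands} if $P_u$ converges as
$u\to 0$.

\begin{corollary}\label{stretch} Suppose that a monic centered polynomial
$P$ of degree $d$ has a repelling cycle of period $k$ with irrational
rotation number $\theta$. Then every limit point of $P_u$ as $u\to0$ has
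a cycle of period $k$ with multiplier $e^{2\pi i\theta}$. If $P$ has
$d-1$ distinct repelling cycles with irrational rotation numbers, then
its stretching ray lands.
\end{corollary}

\begin{proof} The conjugacies send rays to rays with the same angles, so
they preserve rotation numbers. Since $M(P_u)=uM(P)$ and $M$ is a proper
function \cite{bh88}, the limit points form a continuum $X$ of
polynomials with connected Julia sets.

Let $Q\in X$. Along a suitable sequence of parameters the given periodic
point converges to a non-attracting fixed point $z$ of $Q^k$. By
Theorem~\ref{main} the rotation number of $z$ is $\theta$. If $z$ were
repelling, a periodic ray would land at it and $\theta$ would be
rational. So $z$ is neutral, and its multiplier is $e^{2\pi i\theta}$.
Such a point is a simple fixed point of every iterate of $Q^k$.
Therefore its period is exactly $k$, and distinct cycles of $P$ give
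distinct cycles of $Q$.

Now suppose that there are $d-1$ such cycles. The monic centered
polynomials which have $d-1$ distinct cycles with the resulting periods
and multipliers form a constructible set $Y\supset X$. The number of
irrationally neutral cycles of a polynomial does not exceed the number of
its non-escaping critical points \cite{shi87,bclos16}. Hence $M=0$ on
$Y$, and $Y$ is bounded. A bounded constructible subset of $\C^{d-1}$ is
finite, so $X$ is a single point.
\end{proof}

\end{document}
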